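\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\M}{\overline{\mathcal M}}
\newcommand{\Cb}{\overline{\mathcal C}}
\newcommand{\mbgp}{\M_{g,P}}
\newcommand{\cbgp}{\Cb_{g,P}}
\newcommand{\OO}{\mathscr O}
\newcommand{\D}{\mathsf D}
\newcommand{\bk}{\mathbf k}
\newcommand{\Kt}{\widetilde K_\pi}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Aut}{Aut}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{notation}[definition]{Notation}
\newtheorem{example}[definition]{Example}
\newtheorem*{conventions*}{Conventions}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{thm}{Theorem}

\title[Boundary twists via geometric series]{Boundary twists on the universal curve\\ via geometric series}
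\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Pagani, Ricolfi and van Zelm for $\ch(R^\bullet\pi_*\OO(\D))$, where $\D$ is a divisor on the universal stable marked curve. The boundary part of $\D$ is removed in $K$-theory before any Chern character is taken. This reduces the formula to the classical calculation of Mumford and Chiodo and the summation of a finite geometric series.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $g\geq1$ and a finite set $P$ of markings with a distinguished element $1$. On the universal curve $\pi\colon\cbgp\to\mbgp$ consider a divisor with integer coefficients
\begin{equation}\label{divisor}
\D=\D_0+\sum_\tau a_\tau C_\tau,\qquad \D_0=\ell\Kt+\sum_{p\in P}d_p\sigma_p .
\end{equation}
We write $\Kt$ for $c_1(\omega_\pi)$ and $\sigma_p$ for the sections. The index $\tau=(h,S)$, with $1\in S\subseteq P$, runs over the types of separating nodes. Two components of the universal curve lie over the corresponding boundary divisor, and $C_\tau$ is the one of genus $g-h$ carrying the markings $P\setminus S$.

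In order to calculate pullbacks of Brill--Noether classes along Abel--Jacobi morphisms, Pagani, Ricolfi and van Zelm \cite[Theorem~1]{PRvZ} expressed $\ch(R^\bullet\pi_*\OO(\D))$ in terms of decorated boundary strata. The purpose of this note is to give a simpler proof of their theorem.

The statement involves the Bernoulli polynomials, given by $\sum_{b\geq 0}B_b(\ell)z^b/b!=ze^{\ell z}/(e^z-1)$, the numbers $B_b=B_b(0)$, and strata classes $\mathbf X,\widetilde{\mathbf X},\widetilde{\mathbf Y},\mathbf Z$ recalled in Notation~\ref{classes}. The sums run over all chains $c=(\tau_1<\dots<\tau_r)$ of length $r\geq0$, with $\tau_j=(h_j,S_j)$ (see Definition~\ref{chains}), and all $\bk=(k_1,\dots,k_r)\in\mathbb Z_{>0}^r$. We abbreviate $\prod_j a_{\tau_j}^{k_j}/k_j!$ to $a_c^{\bk}/\bk!$, and we write $c'$, $\bk'$ for $c$, $\bk$ without their last entry.

\begin{thm}[Pagani--Ricolfi--van Zelm]\label{main}
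For every divisor \eqref{divisor} we have $\ch(R^\bullet\pi_*\OO(\D))=\Omega+\Phi$, with
\[
\Omega=\sum_{c,\bk}\frac{a_c^{\bk}}{\bk!}\Bigg(\sum_{b\geq0}\frac{B_b(\ell)}{b!}\,\mathbf Z_c^{\bk,b-1}
+\sum_{\substack{\alpha,\beta\geq0\\ \alpha+\beta>0}}\frac{(-1)^\beta B_\beta(\ell)}{\alpha!\,\beta!}\sum_{p\in P\setminus S_r}d_p^\alpha(-\psi_p)^{\alpha+\beta-1}\,\mathbf X_c^{\bk}\Bigg)
\]
and
\[
\Phi=\sum_{c,\bk}\frac{a_c^{\bk}}{\bk!}\sum_{\substack{b>0\\ b\textup{ even}}}\frac{B_b}{b!}\sum_{\substack{i,j\geq0\\ i+j=b-2}}(-1)^i
\Bigg(\sum_{\tau>\tau_r}\widetilde{\mathbf X}_{c,\tau}^{\bk,(i,j)}+\widetilde{\mathbf Y}_c^{\bk,(i,j)}+(-1)^{k_r}\widetilde{\mathbf X}_{c',\tau_r}^{\bk',(i+k_r,j)}\Bigg).
\]
For $r=0$ the set $S_r$ is empty, the index $\tau$ is unrestricted, and the last term of $\Phi$ is absent.
\end{thm}

In \cite{PRvZ} the same terms are grouped by an extra index $t$, equal to their codimension plus one. The proof given there applies Grothendieck--Riemann--Roch to $\OO(\D)$ and evaluates the result in the Chow ring of $\cbgp$. This takes three calculations: the monomials in the $C_\tau$ are found with the product rule for strata of \cite{GP}; their products with powers of the canonical class and of the sections are pushed forward with the string and dilaton equations; and they are intersected, case by case, with the strata in the locus of nodes. Chiodo and Holmes \cite{CH} later extended the theorem to roots of line bundles. They start from a formula on the universal Picard stack, in which the powers of the divisor still have to be pushed forward and restricted to the nodes.

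We need none of these three calculations. The exact sequence of a divisor expands $\OO(\D)$, in $K$-theory, into line bundles on the intersections of the $C_\tau$. Each intersection is itself a universal curve, and on it the $C_\tau$ that cut it out restrict to pullbacks from the base, up to a multiple of one \emph{section}. So the boundary twist disappears, and we obtain an integral formula for $R^\bullet\pi_*\OO(\D)$ in terms of divisors of the shape $\D_0$ (Lemma~\ref{Kformula}). Its Chern character is a geometric series, whose sum is Theorem~\ref{main}. At no point are two boundary strata multiplied in a Chow ring.

We take for granted Grothendieck--Riemann--Roch, Mumford's expression for the Todd class of $\pi$, and two textbook facts listed in Section~\ref{strata}. The case $\D=\D_0$ is due to Mumford \cite{Mumford} and Chiodo \cite[Theorem~1.1.1]{Chiodo}, and we include their argument (Lemma~\ref{untwisted}). Expanding along a simple normal crossing divisor in $K$-theory is a standard device. The closest use of it that we know is by Abreu and Pagani \cite[Section~7]{AP}, who apply it to wall-crossing on compactified Jacobians and take Theorem~\ref{main} as an input. Recording the decorations of an edge by a power series is familiar from Pixton's formula \cite{JPPZ}.

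\begin{conventions*}
The ground field is $\mathbb C$ and Chow rings have rational coefficients. All our stacks are smooth Deligne--Mumford quotient stacks. By GRR we mean the equality
\[
\ch(R^\bullet f_*F)=f_*\big(\ch(F)\Td(T_f)\big),\qquad T_f=T_X-f^*T_Y,
\]
for a representable projective morphism $f\colon X\to Y$ of such stacks, see \cite[Theorem~15.2]{Fulton} and \cite{EG}. The symbol $\sum_{m=1}^a$ means zero if $a=0$ and $-\sum_{m=a+1}^0$ if $a<0$. Thus
\begin{equation}\label{geometric}
y^a=1+(1-y^{-1})\sum_{m=1}^ay^m
\end{equation}
for every $a\in\mathbb Z$ and every unit $y$ of a ring.
\end{conventions*}

\section{Tautological classes}

\subsection{Boundary strata}\label{strata}

We identify $\cbgp$ with $\M_{g,P\cup\{x\}}$. Let $\mathbb L_p$ be the cotangent line at the marking $p$, and put
\[
\psi_p=c_1(\mathbb L_p),\qquad K_\pi=\Kt+\sum_p\sigma_p,\qquad \kappa_b=\pi_*K_\pi^{b+1}.
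\]
A stable graph $\Gamma$ has a clutching morphism $\xi_\Gamma\colon\M_\Gamma\to\mbgp$, where $\M_\Gamma$ is the product of the moduli stacks of its vertices. The following facts hold in every genus \cite[Chapters~XII.10, XIII.3 and XVII]{ACG}.

\begin{enumerate}
\item[(A)] The boundary of $\mbgp$ has normal crossings, with one local branch for each node of the curve. The morphism $\xi_\Gamma$ is representable, finite and unramified, and $[\M_\Gamma/\Aut\Gamma]$ is the normalisation of its image. The branch given by an edge $\{q,q'\}$ has normal bundle $\mathbb L_q^\vee\otimes\mathbb L_{q'}^\vee$ on $\M_\Gamma$, and the normal bundle of $\xi_\Gamma$ is the direct sum of these lines.
\item[(B)] The cotangent line at $p\in P$ on $\M_{g,P\cup\{x\}}$ is $(\pi^*\mathbb L_p)(\sigma_p)$.
\end{enumerate}

\subsection{Chains of bipartitions}

\begin{definition}\label{chains}
A \emph{stable bipartition} is a pair $\tau=(h,S)$ with $0\leq h\leq g$ and $1\in S\subseteq P$, where $|S|\geq2$ if $h=0$ and $|P\setminus S|\geq2$ if $h=g$. We write $(h,S)\leq(h',S')$ when $h\leq h'$ and $S\subseteq S'$. A \emph{chain} is a strictly increasing, possibly empty, sequence $c=(\tau_1<\dots<\tau_r)$.
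\end{definition}

Set $(h_0,S_0)=(0,\emptyset)$ and $(h_{r+1},S_{r+1})=(g,P)$. The graph $\Gamma_c$ of a chain is the path with vertices $0,\dots,r$, in which vertex $j$ has genus $h_{j+1}-h_j$ and legs $S_{j+1}\setminus S_j$. Let $\xi_c\colon\M_c\to\mbgp$ be its clutching morphism. The $j$-th edge has a $\psi$ class $u_j$ at vertex $j-1$ and a $\psi$ class $v_j$ at vertex $j$. Its normal line $N_j$ satisfies
\[
c_1(N_j)=-w_j,\qquad w_j=u_j+v_j .
\]
For $r>0$ we call $\star$ the half-edge at the last vertex, so that $\psi_\star=v_r$.

\begin{notation}\label{classes}
Put $\theta_{\bk}=\prod_{j=1}^r(-w_j)^{k_j-1}$. For $b\geq0$, with $\kappa_b$ placed on the last vertex, set
\[
\mathbf X_c^{\bk}=\xi_{c*}\theta_{\bk},\qquad
\mathbf Z_c^{\bk,b}=\xi_{c*}(\theta_{\bk}\,\kappa_b),\qquad
\mathbf Z_c^{\bk,-1}=\xi_{c*}\bigg(\frac{\theta_{\bk}-\theta_{\bk}|_{v_r=0}}{v_r}\bigg).
\]
The quotient is taken in the polynomial ring, and $\mathbf Z_c^{\bk,-1}=0$ if $r=0$. Let $(c,\tau)$ be the chain $c$ extended by $\tau>\tau_r$. Let $\Gamma_c^\circ$ be obtained from $\Gamma_c$ by trading one unit of genus at the last vertex for a loop, with $\psi$ classes $\psi,\psi'$. Set
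\[
\widetilde{\mathbf X}_{c,\tau}^{\bk,(i,j)}=\xi_{(c,\tau)*}\big(\theta_{\bk}\,u_{r+1}^iv_{r+1}^j\big),\qquad
\widetilde{\mathbf Y}_c^{\bk,(i,j)}=\tfrac12\,\xi_{\Gamma_c^\circ*}\big(\theta_{\bk}\,\psi^i(\psi')^j\big),
\]
the latter being zero if $h_r=g$. The factor $\frac12$ is $1/|\Aut\Gamma_c^\circ|$. These are the classes of \cite[Section~2.3]{PRvZ}, where $\theta_{\bk}$ is written out by the binomial theorem.
\end{notation}

\subsection{Components of the universal curve}

Let $c$ be a nonempty chain. Attaching the leg $x$ to the last vertex of $\Gamma_c$ gives a clutching morphism $\iota_c\colon\Cb_c\to\cbgp$. For $c=(\tau)$ its image is the divisor $C_\tau$. Forgetting $x$ gives $\pi_c\colon\Cb_c\to\M_c$, the pullback of the universal curve of the last factor of $\M_c$, and $\pi\circ\iota_c=\xi_c\circ\pi_c$. For $m\in\mathbb Z$ we define on $\Cb_c$ the line bundle
\[
\mathscr L_{c,m}=\omega_{\pi_c}^{\ell}\Big((\ell-m)\sigma_\star+\sum_{p\in P\setminus S_r}d_p\sigma_p\Big).
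\]

\begin{lemma}\label{restriction}
The divisors $C_\tau$ are smooth and cross transversally. A nonempty collection of them has empty intersection unless its indices form a chain $c$, in which case $\iota_c$ is an isomorphism onto the intersection. For all integers $m_1,\dots,m_r$,
\begin{equation}\label{restrict}
\iota_c^*\,\OO\Big(\D_0+\sum_{j=1}^rm_jC_{\tau_j}\Big)\cong\pi_c^*\big(N_1^{m_1}\otimes\dots\otimes N_r^{m_r}\big)\otimes\mathscr L_{c,m_r}.
\end{equation}
\end{lemma}

\begin{proof}
By (A), the branches of $\bigcup_\tau C_\tau$ at a stable $(P\cup\{x\})$-pointed curve are transversal, and they correspond to the nodes that separate $1$ from $x$. A path from $1$ to $x$ meets these nodes in a fixed order, and their types $\tau$ increase along it. The increase is strict, since two nodes of the same type would enclose an unmarked subcurve of genus $0$ attached at only two points, contradicting stability. So each $C_\tau$ has at most one branch at any point, and the types present at a point form a chain. The intersection indexed by $c$ is therefore smooth. It is the image of $\iota_c$, whose graph has no nontrivial automorphisms, so $\iota_c$ is an isomorphism onto it by (A).

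On fibres, $\iota_c$ is the inclusion of the last piece into the glued curve. Hence $\omega_\pi$ restricts to $\omega_{\pi_c}(\sigma_\star)$, while $\sigma_p$ restricts to $\sigma_p$ if $p\notin S_r$ and to zero otherwise. Thus $\iota_c^*\OO(\D_0)=\mathscr L_{c,0}$. By (A), the bundle $\iota_c^*\OO(C_{\tau_j})$ is the product of the two tangent lines at the $j$-th node. This is $\pi_c^*N_j$ for $j<r$, and by (B) it is $(\pi_c^*N_r)(-\sigma_\star)$ for $j=r$.
\end{proof}

\section{Proof of the main theorem}

We begin with the step that removes the boundary twist.

\begin{lemma}\label{Kformula}
In the Grothendieck group of $\mbgp$, with integer coefficients,
\[
R^\bullet\pi_*\OO(\D)=R^\bullet\pi_*\OO(\D_0)+\sum_{c\neq\emptyset}\ \sum_{m_1=1}^{a_{\tau_1}}\cdots\sum_{m_r=1}^{a_{\tau_r}}\xi_{c*}\big(N_1^{m_1}\otimes\dots\otimes N_r^{m_r}\otimes R^\bullet\pi_{c*}\mathscr L_{c,m_r}\big).
\]
\end{lemma}

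\begin{proof}
Let $y_\tau=[\OO(C_\tau)]$. By \eqref{geometric},
\[
[\OO(\D)]=[\OO(\D_0)]\prod_\tau\Big(1+(1-y_\tau^{-1})\sum_{m=1}^{a_\tau}y_\tau^m\Big).
\]
Expand the product as a sum over sets $c$ of bipartitions. For $c\neq\emptyset$, the factor $\prod_{\tau\in c}(1-y_\tau^{-1})$ is the class of the Koszul complex of $\bigcap_{\tau\in c}C_\tau$. By Lemma~\ref{restriction} it equals $[\iota_{c*}\OO]$ if $c$ is a chain, and zero otherwise. Now apply $R^\bullet\pi_*$, using \eqref{restrict}, the equality $\pi\circ\iota_c=\xi_c\circ\pi_c$, and the projection formula for $\iota_c$ and $\pi_c$.
\end{proof}

To take the Chern character we use the power series
\begin{gather*}
T(z)=\frac{e^z-1}{z},\qquad
G_m(z)=\frac{e^{mz}}{e^z-1}-\frac1z=\sum_{b\geq1}\frac{B_b(m)}{b!}z^{b-1},\\
\Theta(u,v)=\sum_{\substack{b>0\\ b\text{ even}}}\frac{B_b}{b!}\sum_{i+j=b-2}(-1)^iu^iv^j .
\end{gather*}
The inner sum is $(u^{b-1}+v^{b-1})/(u+v)$, and $B_1=-\frac12$ is the only nonzero Bernoulli number of odd index. So $(u+v)\Theta(u,v)=G_0(u)+G_0(v)+1$, that is,
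\begin{equation}\label{theta}
\Theta(u,v)+\frac1{uv}=\frac{T(u+v)}{(e^u-1)(e^v-1)}.
\end{equation}
Mumford's expression for the Todd class (\cite[Section~5]{Mumford}, \cite[Chapter~XVII.5]{ACG}) is
\begin{equation}\label{todd}
\Td(T_\pi)=\frac{\Kt}{e^{\Kt}-1}+\sum_\Gamma\frac{\nu_{\Gamma*}\Theta(\psi,\psi')}{|\Aut\Gamma|}.
\end{equation}
Here $\Gamma$ runs over the stable graphs with one edge, $\psi$ and $\psi'$ are the classes of its two half-edges, and $\nu_\Gamma\colon\M_\Gamma\to\cbgp$ is the lift of $\xi_\Gamma$ given by the node.

\begin{lemma}[Mumford, Chiodo]\label{untwisted}
On every $\mbgp$, including those of genus zero,
\begin{equation}\label{chiodo}
\ch(R^\bullet\pi_*\OO(\D_0))=\sum_{b\geq1}\frac{B_b(\ell)}{b!}\kappa_{b-1}-\sum_{p\in P}G_{\ell-d_p}(\psi_p)+\sum_\Gamma\frac{\xi_{\Gamma*}\Theta(\psi,\psi')}{|\Aut\Gamma|}.
\end{equation}
\end{lemma}

\begin{proof}
Apply GRR and \eqref{todd}. The sections avoid the nodes and the residue trivialises $\nu_\Gamma^*\omega_\pi$, so $\nu_\Gamma^*\D_0=0$. The second term of \eqref{todd} therefore gives the last sum. The first term, multiplied by $e^{\D_0}$, is a power series in $K_\pi$ and the $\sigma_p$. Any two of these classes have product zero, so the series is found by keeping one variable at a time:
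\[
e^{\D_0}\frac{\Kt}{e^{\Kt}-1}=1+K_\pi G_\ell(K_\pi)-\sum_p\sigma_pG_{\ell-d_p}(-\sigma_p).
\]
Since $-\sigma_p$ restricts to $\psi_p$ on the $p$-th section, this pushes forward to the first two sums.
\end{proof}

For a chain $c$, let $V_c\in A^\bullet(\M_c)$ be the right hand side of \eqref{chiodo} formed on the last factor of $\M_c$, with $p$ running over $P\setminus S_r$ only. For $c\neq\emptyset$ this omits the term of the marking $\star$, so Lemma~\ref{untwisted} and flat base change give
\begin{equation}\label{vertex}
\ch(R^\bullet\pi_{c*}\mathscr L_{c,m})=V_c-G_m(v_r).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
By (A) we have $\Td(T_{\xi_c})=\prod_jT(w_j)$. Hence Lemma~\ref{Kformula}, GRR for $\xi_c$ and \eqref{vertex} give
\[
\ch(R^\bullet\pi_*\OO(\D))=V_\emptyset+\sum_{c\neq\emptyset}\xi_{c*}\Bigg(\sum_{m_1,\dots,m_r}\big(V_c-G_{m_r}(v_r)\big)\prod_{j=1}^rT(w_j)e^{-m_jw_j}\Bigg).
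\]
The sums over the $m_j$ are geometric. By \eqref{geometric} with $y=e^{-z}$,
\begin{equation}\label{edge}
E_a(z):=T(z)\sum_{m=1}^ae^{-mz}=\frac{1-e^{-az}}{z}=\sum_{k\geq1}\frac{a^k}{k!}(-z)^{k-1}.
\end{equation}
For $w=u+v$ we have $-e^{-mw}G_m(v)=e^{-mw}/v-e^{-mu}/(e^v-1)$. Summing over $m$ and then using \eqref{theta}, we find
\begin{align*}
-T(w)\sum_{m=1}^ae^{-mw}G_m(v)
&=\frac{E_a(w)}{v}+(e^{-au}-1)\frac{T(w)}{(e^u-1)(e^v-1)}\\
&=\frac{E_a(w)-E_a(u)}{v}+(e^{-au}-1)\,\Theta(u,v).
\end{align*}
This calculation takes place in the fraction field of $\mathbb Q[[u,v]]$. Its two ends are power series, so we may evaluate them at $\psi$ classes. Writing $a_j$ for $a_{\tau_j}$, we conclude that
\begin{multline}\label{closed}
\ch(R^\bullet\pi_*\OO(\D))=\sum_c\xi_{c*}\Bigg(V_c\prod_{j\leq r}E_{a_j}(w_j)\Bigg)\\
+\sum_{c\neq\emptyset}\xi_{c*}\Bigg(\bigg[\frac{E_{a_r}(w_r)-E_{a_r}(u_r)}{v_r}+(e^{-a_ru_r}-1)\,\Theta(u_r,v_r)\bigg]\prod_{j<r}E_{a_j}(w_j)\Bigg).
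\end{multline}

This is the theorem in closed form, and it remains to read off its terms. By \eqref{edge},
\[
\prod_{j\leq r}E_{a_j}(w_j)=\sum_{\bk}\frac{a_c^{\bk}}{\bk!}\,\theta_{\bk}.
\]
The class $V_c$ has three summands and the square bracket has two. We take them in order.
\begin{enumerate}
\item The $\kappa$ classes in $V_c$ give the terms $\mathbf Z_c^{\bk,b-1}$ of $\Omega$ with $b\geq1$.
\item The $\psi_p$ classes in $V_c$ give the terms $\mathbf X_c^{\bk}$ of $\Omega$, because
\[
-G_{\ell-d}(z)=\frac1{-z}\Big(e^{-dz}\frac{ze^{\ell z}}{e^z-1}-1\Big)=\sum_{\alpha+\beta>0}\frac{(-1)^\beta B_\beta(\ell)}{\alpha!\,\beta!}d^\alpha(-z)^{\alpha+\beta-1}.
\]
\item Inserting a one-edge graph at the last vertex of $\Gamma_c$ either creates a loop, with weight $\frac12$, or extends $c$ by a bipartition $\tau>\tau_r$, each $\tau$ occurring once and with weight $1$. So the boundary classes in $V_c$ give the terms $\widetilde{\mathbf Y}_c$ and $\widetilde{\mathbf X}_{c,\tau}$ of $\Phi$.
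\item As $u_r=w_r|_{v_r=0}$, the difference quotient gives the terms $\mathbf Z_c^{\bk,-1}$ of $\Omega$.
\item As $e^{-a_ru_r}-1=\sum_{k_r\geq1}(-1)^{k_r}a_r^{k_r}u_r^{k_r}/k_r!$, the remaining summand gives the terms $(-1)^{k_r}\widetilde{\mathbf X}_{c',\tau_r}^{\bk',(i+k_r,j)}$ of $\Phi$.
\end{enumerate}
These are all the terms of $\Omega+\Phi$.
\end{proof}

\begin{example}
In codimension one the effect of the boundary twist can be read directly from Lemma~\ref{Kformula}. Only chains $c=(\tau)$ contribute. For $\tau=(h,S)$ put $d_{S^c}=\sum_{p\notin S}d_p$. By Riemann--Roch on a curve of genus $g-h$, the rank of $R^\bullet\pi_{c*}\mathscr L_{c,m}$ is
\[
\ell(2g-2h-1)+d_{S^c}-m+1-(g-h).
\]
Summing over $m$, and writing $\delta_{h,S}$ for the class of the boundary divisor, we get
\[
\ch_1(R^\bullet\pi_*\OO(\D))-\ch_1(R^\bullet\pi_*\OO(\D_0))=\sum_{h,S}\frac{a_{h,S}}2\Big((2\ell-1)(2g-2h-1)+2d_{S^c}-a_{h,S}\Big)\delta_{h,S}.
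\]
This agrees with the calculation of $\ch_1$ at the end of \cite[Section~3]{PRvZ}.
\end{example}

\section{Open problems}

We mention two settings in which we have not tested the method.

\subsection{Roots}
Does Lemma~\ref{Kformula} have an analogue on twisted curves that recovers the explicit formula of \cite{CH} for roots of $\OO(\D)$ from the formula of \cite{Chiodo}?

\subsection{Rational Abel--Jacobi sections}
When the Abel--Jacobi section is only a rational map, Molcho \cite{Molcho} showed that the pullbacks of Brill--Noether classes are still tautological, by working on a logarithmic modification of $\mbgp$. There the twisting divisors no longer meet only along chains. Can the corresponding expansion in $K$-theory be summed in a closed form like \eqref{closed}?

\end{document}
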